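\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\BC}{\mathsf{BC}}
\newcommand{\RAT}{\mathsf{RAT}}
\newcommand{\DRAT}{\mathsf{DRAT}}
\newcommand{\SPR}{\mathsf{SPR}}
\newcommand{\PR}{\mathsf{PR}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\BPHP}{\mathrm{BPHP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\var}{\mathit{var}}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\case}[1]{\medskip\noindent{\sc Case #1:}}

\begin{document}

\title[Redundancy in SAT]{Redundancy in SAT:\\ Separating the Generalizations of Blocked Clauses}
\author{Claude}
\date{Autonomous unpublished manuscript}

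\begin{abstract}
Blocked clauses and set-blocked clauses have been generalized to three redundancy properties that SAT solvers use for reasoning without loss of generality: set-propagation redundancy ($\SPR$), propagation redundancy ($\PR$), and substitution redundancy ($\SR$). The resulting proof systems are equivalent if they may introduce new variables freely, and also if they may delete clauses freely. It has been open whether the three rules themselves differ in strength. In this paper, we show that they do. Without new variables, $\PR$ is exponentially stronger than $\SPR$, $\SR$ is exponentially stronger than $\PR$, and $\DRAT$ is exponentially stronger than $\SR$. Our lower bounds hold in a much stronger model than these separations require. On formulas with $n$ variables, the weaker system may delete derived clauses at will, use $n^{1/25}$ new variables, and give up $n^{1/25}$ input clauses at a time, and it still needs $2^{n^{1/25}}$ steps. We furthermore show that logarithmically many new variables suffice to simulate resolution on arbitrary DNFs. As a consequence, $\DRAT$ without new variables simulates that system on all formulas, which answers a question of Yolcu and Heule.
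\end{abstract}

\maketitle

\section*{Introduction}

SAT solvers owe much of their performance to inferences that preserve satisfiability without preserving logical equivalence~\cite{JHB12}. Such an inference adds or removes a \emph{redundant} clause. Since redundancy is hard to decide, solvers and proof checkers rely on sufficient conditions for it, called \emph{redundancy properties}.

The classical redundancy property is that of \emph{blocked clauses}~\cite{Kul99}. If an assignment satisfies a formula but falsifies a blocked clause, it can be repaired by flipping one variable. Kiesl, Seidl, Tompits, and Biere~\cite{KSTB18} introduced \emph{set-blocked clauses}, for which the repair may flip several variables of the clause. Further generalizations followed. In \emph{set-propagation redundancy} ($\SPR$), the repair is verified by unit propagation, as it is for \emph{resolution asymmetric tautologies} ($\RAT$). In \emph{propagation redundancy} ($\PR$), the repair may also assign variables outside the clause~\cite{HKB20}. In \emph{substitution redundancy} ($\SR$), it may replace variables by literals~\cite{BT21}.

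Each of these properties covers more clauses than its predecessor. Does it also give shorter proofs? If new variables are unrestricted, all the proof systems are equivalent to extended resolution ($\ER$). The question is therefore studied for proofs without new variables, marked by a minus sign. If such proofs may delete arbitrary clauses, the hierarchy collapses again, to $\DRAT^-$~\cite{KRH18,BT21,Chi26}. Without deletion, its lower levels are understood: $\RAT^-$ is exponentially stronger than the blocked-clause system~\cite{YH23}, and the bit pigeonhole principle separates $\SPR^-$ from both $\RAT^-$~\cite{BT21} and set-blocked clauses~\cite{Yol24}. The published lower bounds stop there. Buss and Thapen~\cite{BT21} showed that $\SPR^-$ has short refutations of many of the standard hard formulas, and the relationships between $\SPR^-$, $\PR^-$, $\SR^-$, and $\DRAT^-$ remained open.

We show in this paper that every one of these steps brings an exponential gain. Moreover, the gain cannot be recovered by a moderate use of new variables or deletion. We call a refutation \emph{$r$-anchored} if it uses at most $r$ new variables, which it may redefine any number of times, and if at each point all but $r$ input clauses still follow from the current formula by unit propagation. Deletion is otherwise unrestricted. For each $\cP\in\{\SPR,\PR,\SR\}$, we construct polynomial-size formulas with $n$ variables whose $n^{1/25}$-anchored $\cP$-refutations need more than $2^{n^{1/25}}$ steps. The next system in the hierarchy refutes them in polynomial size without new variables.

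We first present some observations on anchored refutations. In particular, we show that $\SPR$ with logarithmically many new variables simulates resolution on DNFs of unbounded width. This explains why our lower bound needs a switching lemma. It also implies that $\DRAT^-$ simulates DNF resolution on all formulas. Yolcu and Heule~\cite[Question~1.8]{YH23} had asked for such a simulation of a subsystem of Frege above resolution, and Chi~\cite{Chi26} recently obtained simulations for sparse formulas.

We next introduce the hard formulas. They extend the bit pigeonhole principle by definitions of quadratic polynomials, each involving two pigeons. Our central result about them is a rigidity theorem. After a random restriction, a substitution that respects the definitions either changes nothing or can be made constant by placing a few more pigeons. A redundancy step can thus affect only the new variables and the few variables whose definitions have been given up. From this we derive the lower bound, and finally we compare the proof systems. We do not settle whether $\DRAT^-$ simulates $\ER$.

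\section{Preliminaries}\label{sec:prelim}

A \emph{clause} is a set of literals without a complementary pair, and a \emph{formula} is a set of clauses. We write $\bar l$ for the complement of a literal $l$ and $\bot$ for the empty clause. A \emph{substitution} $\sigma$ maps each variable to a literal or to $0$ or $1$, and it is extended to literals in the obvious way. It is an \emph{assignment} if it maps the variables in its domain to constants and leaves all others unchanged. A substitution \emph{satisfies} a clause $D$ if the image of $D$ contains $1$ or a complementary pair. Otherwise, $D|\sigma$ denotes the image with $0$ removed. The formula $\Gamma|\sigma$ consists of the clauses $D|\sigma$ for all $D\in\Gamma$ not satisfied by $\sigma$.

We write $\Gamma\vdash_1 C$ if unit propagation derives a conflict from $\Gamma$ and the complements of the literals in $C$. This holds trivially if $C$ contains a complementary pair. We use two standard facts (see~\cite[Section~1]{BT21}):
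\begin{itemize}
\item[(U1)] If $\Gamma\vdash_1 C$ for a clause $C$, then some subclause of $C$ has a resolution derivation from $\Gamma$ with at most one step per variable.
\item[(U2)] If $\Gamma\vdash_1 D$ and $\sigma$ does not satisfy $D$, then $\Gamma|\sigma\vdash_1 D|\sigma$.
\end{itemize}

\begin{defi}
A substitution $\sigma$ is a \emph{witness} for a clause $C$ in a formula $\Gamma$ if $\sigma$ satisfies $C$ and $\Gamma\vdash_1 C\cup D|\sigma$ for every $D\in\Gamma$ not satisfied by $\sigma$. The clause $C$ is $\SR$ in $\Gamma$ if it has a witness. It is $\PR$ if it has a witness that is an assignment, and $\SPR$ if it has a witness that is an assignment with domain $\var(C)$.
\end{defi}

Blocked clauses, set-blocked clauses, and $\RAT$ clauses are all $\SPR$~\cite{HKB20}.

\begin{defi}
Let $\cP$ be one of these properties. A \emph{$\cP$-refutation with $s$ steps} of a formula $F$ is a sequence $\Gamma_0,\dots,\Gamma_s$ with $\Gamma_0=F$ and $\bot\in\Gamma_s$ in which each $\Gamma_{t+1}$ is obtained from $\Gamma_t$ by
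\begin{itemize}
\item[(i)] adding a clause $C$ with $\Gamma_t\vdash_1 C$, or
\item[(ii)] adding a clause that is $\cP$ in $\Gamma_t$, together with a witness, or
\item[(iii)] deleting a clause.
\end{itemize}
Variables outside $\var(F)$ are \emph{new}. The system $\mathsf{D}\cP^-$ forbids new variables, and the system $\cP^-$ forbids both new variables and deletion.
\end{defi}

Every step preserves satisfiability, so all formulas in a refutation are unsatisfiable. A system \emph{simulates} another one if refutations in the latter can be translated into the former in polynomial time. We use the following known result.

\begin{thm}[\cite{BT21,Chi26}]\label{thm:known}
The systems $\DRAT^-$, $\mathsf{DSPR}^-$, $\mathsf{DPR}^-$, and $\mathsf{DSR}^-$ simulate each other. This remains true if they are allowed a constant number of reusable new variables.
\end{thm}

\section{Observations on Deletion and New Variables}\label{sec:obs}

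A witness has to respect every clause of the current formula. Even the definition of an otherwise unused variable can therefore prevent an inference.

\begin{exa}\label{ex:def}
Let $\Gamma=\{(a\lor b),(\neg a\lor\neg b)\}$. The clause $C=(\neg a\lor b)$ has the witness $a\mapsto0$, $b\mapsto1$. Suppose we add clauses that define a variable $v$ as $x\oplus y$ if $a=1$ and as $x\land y$ if $a=0$. A witness that changes $a$ from $1$ to $0$ and keeps $x$ and $y$ must now replace $v$ by a literal or constant that equals $x\land y$. There is none. However, the inference becomes possible again if we delete the definition of $v$, or if we first define a new variable as $x\land y$.
\end{exa}

The following notion limits both remedies.

\begin{defi}
In a refutation $\Gamma_0,\dots,\Gamma_s$ of $F$, a clause $D\in F$ is \emph{lost} at time $t$ if $\Gamma_t\not\vdash_1 D$. The refutation is \emph{$r$-anchored} if
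\begin{itemize}
\item[(i)] its clauses and witnesses use only variables from $\var(F)\cup Y$, where $|Y|\le r$, and
\item[(ii)] at most $r$ clauses of $F$ are lost at any one time.
\end{itemize}
\end{defi}

Every $\cP^-$ refutation is $0$-anchored. Note that the variables in $Y$ can be reused, that the set of lost clauses can change over time, and that a subsumed input clause is not lost.

Anchored refutations are strong even for small $r$. A \emph{term} is a consistent conjunction of literals, and $\bar T$ is the clause that negates the term $T$. A \emph{DNF-resolution} refutation of $F$ is a sequence $E_1,\dots,E_s$ of disjunctions of terms in which $E_s$ is empty and each line is
\begin{itemize}
\item a clause of $F$ or of the form $x\lor\neg x$, or
\item a weakening of an earlier line, or
\item of the form $A\lor B\lor(T\land T')$ for earlier lines $A\lor T$ and $B\lor T'$, where $T\land T'$ is omitted if it is inconsistent, or
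\item of the form $A\lor B$ for earlier lines $A\lor T$ and $B\lor\bar T$.
\end{itemize}
This is Kraj\'{\i}\v{c}ek's system $\mathrm{Res}(k)$~\cite{Kra01} without a bound on $k$. It is a depth-two subsystem of Frege that resolution does not simulate~\cite{SBI04}. The next proof implements the familiar walk from the last line of a refutation to a false axiom~\cite{Pud00}.

\begin{prop}\label{prop:pointer}
A DNF-resolution refutation of $F$ with $s\ge2$ lines can be translated in polynomial time into an $\SPR$-refutation of $F$ with $k=\lceil\log_2 s\rceil$ new variables and without deletion.
\end{prop}

\begin{proof}
We view the new variables as a pointer with values $1,\dots,2^k$. Let $P_j$ be the clause that is false exactly if the pointer has value $j$. To add a clause $C\supseteq P_j$ by \emph{jumping to $a\ne j$} means to use the witness that sets the pointer to $a$ and falsifies the remaining literals of $C$. This witness satisfies every clause containing some $P_i$ with $i\ne a$. The witness condition is trivial for the clauses of $F$. It thus suffices to check that $\Gamma\vdash_1 C\cup D$ for each clause $P_a\lor D$ of the current formula $\Gamma$.

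First, we add $P_j$ for all $j>s$, and $P_j\lor\bar T$ for all $j<s$ and all terms $T$ of $E_j$. We do so by jumping to $s$, and there is nothing to check. Then we derive $P_j$ for $j=s,\dots,1$.

\case{1} $E_j$ is a clause of $F$ or $x\lor\neg x$. Then $P_j$ follows by unit propagation.

\case{2} $E_j$ is a weakening of $E_a$. We add $P_j$ by jumping to $a$. For every term $S$ of $E_a$, the required clause $P_j\lor\bar S$ is present.

\case{3} $E_j$ is derived from $E_a=A\lor T$ and $E_b$. We add $P_j\lor\bar T$ by jumping to $b$. For each term $S$ of $E_b$, either $S$ occurs in $E_j$, or $T\land S$ occurs in $E_j$, or $T\land S$ is inconsistent. Hence $\Gamma\vdash_1 P_j\cup\bar T\cup\bar S$. After this, we add $P_j$ by jumping to $a$, as in Case~2.

\medskip\noindent
Finally, we resolve $P_1,\dots,P_{2^k}$ to obtain $\bot$.
\end{proof}

If deletion is unrestricted, the pointer can be stored in input variables. To free them, we use a case distinction under a guard variable, as Chi does in~\cite[Section~4.1]{Chi26}.

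\begin{thm}\label{thm:dnf}
$\DRAT^-$ simulates DNF resolution.
\end{thm}

\begin{proof}
Let $F$, $s$, and $k$ be as above. If $F$ has at most $k$ variables, it has a resolution refutation with $O(s)$ steps. Otherwise, fix a set $Z$ of $k$ variables of $F$. For each assignment $\gamma$ to $Z$, viewed as a term, we extend the current formula $\Gamma\supseteq F$ by the clause $\bar\gamma$. These clauses then resolve to $\bot$. By Theorem~\ref{thm:known}, we may use $\SPR$ steps and one new variable $y$.

We define $y\leftrightarrow\gamma$ by blocked clauses. By unit propagation, we add $y\lor D$ for $D\in\Gamma$ and $\neg y\lor D$ for $D\in F|\gamma$. We then delete everything except these clauses and $y\lor\bar\gamma$. Now the variables of $Z$ occur only in clauses that contain $y$. Restricting the given refutation by $\gamma$ yields a refutation of $F|\gamma$ with at most $s$ lines. We apply Proposition~\ref{prop:pointer} to it, with $Z$ as the pointer, and we add $\neg y$ to every derived clause and $y\mapsto1$ to every witness. The witnesses satisfy all clauses containing $y$, so all steps remain valid and we obtain the unit clause $\neg y$. Resolving with it gives $\Gamma\cup\{\bar\gamma\}$, and we delete all other clauses.
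\end{proof}

\section{Rigid Pigeonhole Formulas}\label{sec:formulas}

From now on, $\ell$ is sufficiently large and $N=2^\ell$. There are $N+1$ \emph{pigeons}, and the \emph{holes} are the elements of $\F^\ell$. The hole of pigeon $i$ is given by its \emph{bits} $h_i=(p_{i,1},\dots,p_{i,\ell})$. We write $[h_i\ne c]$ for the clause that is false exactly if $h_i=c$. The \emph{bit pigeonhole principle} $\BPHP$ consists of the clauses $[h_i\ne c]\lor[h_j\ne c]$ for all $i\ne j$ and all holes $c$.

\begin{thm}[{\cite[Theorem~4.4]{BT21}}]\label{thm:bphp}
$\BPHP$ has $\SPR^-$ refutations of size polynomial in $N$.
\end{thm}

These refutations swap pigeons. We prevent this in the way suggested by Example~\ref{ex:def}. An \emph{index} is a tuple $(i,j,a,b)$ of two distinct pigeons $i,j$ and two positions $a,b\in[\ell]$. For every index, we fix a graph $G_{ijab}$ on the vertex set $[\ell]$ such that
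\begin{itemize}
\item[(G1)] in $G_{ijab}$, the vertex $a$ is adjacent to all other vertices, and some vertex $a^*\ne a$ has no neighbor except $a$;
\item[(G2)] graphs with different indices are not isomorphic.
\end{itemize}
The graphs can be chosen one after the other. For each $a$, at least $2^{\binom{\ell-2}{2}}$ graphs satisfy (G1). Each earlier choice excludes at most $\ell!$ of them, and there are only $2^{O(\ell)}$ indices. Over $\F$, we define
\[
q_{ijab}(x)=\sum_{\{c,d\}\in G_{ijab}}x_cx_d,
\qquad
f_{ijab}(x,x')=x_ax'_b+q_{ijab}(x)+q_{jiba}(x').
\]
For every index, we introduce a \emph{check variable} $v_{ijab}$. Its \emph{defining clauses} express $v_{ijab}=f_{ijab}(h_i,h_j)$. For all holes $c,c'$, including $c=c'$, there is one defining clause. It consists of $[h_i\ne c]$, $[h_j\ne c']$, and the literal that gives $v_{ijab}$ the value $f_{ijab}(c,c')$. Let $\mathit{Def}$ be the set of all defining clauses.

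Two of our formulas contain a further variable $g$ that switches the definitions off. Guarding parts of a formula so that only one of two systems can exploit them is a technique of Yolcu and Heule~\cite{YH23}.

\begin{defi}
Let $\mathit{Def}_g=\{g\lor D\mid D\in\mathit{Def}\}$. With $(i,j,a,b)$ ranging over all indices, we define
\begin{align*}
H_{\SPR}&=\BPHP\cup\mathit{Def}_g\cup\{(\neg g\lor\neg v_{ijab})\},\\
H_{\PR}&=\BPHP\cup\mathit{Def}_g\cup\{(\neg g\lor\neg v_{ijab}\lor p_{i,a}),\ (\neg g\lor v_{ijab}\lor\neg p_{i,a})\},\\
H_{\SR}&=\BPHP\cup\mathit{Def}.
\end{align*}
\end{defi}

These formulas have $O(N^2\ell^2)$ variables and $O(N^4\ell^2)$ clauses. Each clause contains at most one check variable. We also call the clauses of $\mathit{Def}_g$ defining clauses, and we ignore all statements about $g$ when we consider $H_{\SR}$.

\begin{prop}\label{prop:upper}
There are refutations of size polynomial in $N$ of $H_{\SPR}$ in $\PR^-$, of $H_{\PR}$ in $\SR^-$, and of $H_{\SR}$ in $\DRAT^-$.
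\end{prop}

\begin{proof}
For $H_{\SPR}$, the assignment that sets $g$ to $1$ and all check variables to $0$ is a witness for the unit clause $g$. After adding this clause, we follow the refutation of Theorem~\ref{thm:bphp}. Its witnesses assign only bits. They do not affect the clauses $\neg g\lor\neg v_{ijab}$, and the witness condition for $\mathit{Def}_g$ holds because of the unit clause $g$.

For $H_{\PR}$, the substitution $g\mapsto1$, $v_{ijab}\mapsto p_{i,a}$ satisfies all clauses outside $\BPHP$, so it is a witness for $g$. We then proceed in the same way, except that a witness that assigns $p_{i,a}$ now gives the same value to all $v_{ijab}$. Each clause containing $\neg g$ is then satisfied or unaffected.

For $H_{\SR}$, we delete $\mathit{Def}$ and apply Theorems~\ref{thm:bphp} and~\ref{thm:known}.
\end{proof}

We can now state our main result. Let $K=\lfloor N^{1/12}\rfloor$.

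\begin{thm}\label{thm:main}
Let $\cP\in\{\SPR,\PR,\SR\}$. Every $K$-anchored $\cP$-refutation of $H_{\cP}$ has more than $2^K$ steps.
\end{thm}

If $n$ is the number of variables of $H_\cP$, then $K\ge n^{1/25}$. The proof takes up the next three sections.

\section{Partial Matchings and Random Restrictions}\label{sec:restr}

A \emph{matching} is a partial injective map from pigeons to holes, which we also view as a set of edges. Two matchings are \emph{compatible} if their union is a matching. We evaluate variables under matchings, except for a few variables whose values are given separately.

\begin{defi}
A \emph{state} $(\alpha,\beta)$ consists of a matching $\alpha$ and an assignment $\beta$ to all new variables and to some check variables. The variables assigned by $\beta$ are \emph{loose}. The \emph{value} $\val z$ of a variable $z$ is the following multilinear polynomial over $\F$ in the bits of the unmatched pigeons:
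\begin{itemize}
\item $\val z=\beta(z)$ if $z$ is loose, and $\val g=0$;
\item $\val{p_{i,a}}=\alpha(i)_a$ if $i$ is matched, and $\val{p_{i,a}}=p_{i,a}$ otherwise;
\item $\val{v_{ijab}}=f_{ijab}(\val{h_i},\val{h_j})$ if $v_{ijab}$ is not loose.
\end{itemize}
Constants are their own values, and $\val{\neg z}=1+\val z$. The state \emph{falsifies} a clause if all its literals have the value $0$. It \emph{forces} a clause if no state $(\alpha',\beta)$ with $\alpha'\supseteq\alpha$ falsifies it, and it forces a formula if it forces all its clauses.
\end{defi}

Up to an additive constant, every nonconstant value of a literal has one of three forms:
\begin{itemize}
\item[(V1)] $p_{i,a}$, where $i$ is unmatched;
\item[(V2)] $\alpha(j)_b\,p_{i,a}+q_{ijab}(h_i)$, where $i$ is unmatched and $j$ is matched;
\item[(V3)] $p_{i,a}p_{j,b}+q_{ijab}(h_i)+q_{jiba}(h_j)$, where $i\ne j$ are both unmatched.
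\end{itemize}
A bit \emph{touches} its pigeon, and a check variable $v_{ijab}$ that is not loose touches $i$ and $j$. Other variables touch no pigeon. A literal or clause touches the pigeons that its variables touch. The value of a literal is constant if and only if all pigeons it touches are matched.

We fix the parameters
\[
L=\lfloor N^{1/5}\rfloor,\qquad m=20K,\qquad w=4m^2 .
\]
Note that $K^2=o(L)$ and $\ell^3=o(K)$. A \emph{restriction} $\rho$ is a matching with $N-L$ edges. The \emph{size} of a matching $\alpha\supseteq\rho$ is $|\alpha\setminus\rho|$, and $\alpha$ is \emph{small} if its size is at most $L/64$. We establish three properties of a uniformly random restriction. Recall that a nonzero multilinear polynomial of degree at most $d$ is nonzero on at least a $2^{-d}$ fraction of its inputs.

\begin{defi}
A restriction is \emph{generic} if every nonzero multilinear polynomial of degree at most $4$ on $\F^\ell$ has the value $1$ on more than $L/32$ unmatched holes.
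\end{defi}

\begin{lem}\label{lem:generic}
A random restriction is generic with probability $1-o(1)$.
\end{lem}

\begin{proof}
The unmatched holes form a uniformly random $L$-set. For a fixed polynomial, the expected number of those on which it has the value $1$ is at least $L/16$. By the Chernoff bound for sampling without replacement~\cite{Hoe63}, this number is at most $L/32$ with probability at most $e^{-L/128}$. There are at most $2^{\ell^4}$ polynomials.
\end{proof}

The next lemma adapts the usual elimination of wide clauses (cf.~\cite[Section~5]{BT21}) to check variables.

\begin{lem}\label{lem:wide}
Fix the set of loose variables, and let $C$ be a clause that touches more than $w$ pigeons. With probability at least $1-N(4/5)^m$, no state $(\alpha,\beta)$ with $\alpha\supseteq\rho$ falsifies $C$.
\end{lem}

\begin{proof}
We reveal $\rho$ one pigeon at a time, for at most $2m$ pigeons. Given the past, the next pigeon is unmatched with probability at most $(L+1)/(N+1-2m)=o(1)$. If it is matched, its hole is uniform among the holes not revealed so far.

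Consider a literal that touches this pigeon, and fix the hole of its other pigeon, if there is one. The literal is then a nonconstant polynomial of degree at most $2$ in the hole of the next pigeon, so it is true for at least $N/4$ holes. The next pigeon is therefore matched to such a hole with probability at least $1/4-o(1)$.

Choose a maximal family of literals of $C$ that touch nonempty, pairwise disjoint sets of pigeons.

\case{1} The family has at least $m$ members. We reveal the pigeons of $m$ members, one member after the other. Given the past, each of them gets the value $1$ under $\rho$ with probability at least $1/5$. The probability that none does is at most $(4/5)^m$.

\case{2} The family has fewer than $m$ members. Then it touches a set $Z$ of fewer than $2m$ pigeons, and $C$ touches more than $2m^2$ pigeons outside $Z$. By maximality, each of these shares a check variable of $C$ with a pigeon in $Z$. Hence, there are a pigeon $i\in Z$, distinct pigeons $j_1,\dots,j_m\notin Z$, and literals $l_1,\dots,l_m\in C$ such that $l_k$ touches $i$ and $j_k$.

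Fix a hole $c$ and reveal $j_1,\dots,j_m$. Except with probability $(4/5)^m$, some $j_k$ is matched to a hole that makes $l_k$ true when $h_i=c$. A state that falsifies $C$ must match $i$ to some hole $c$, so a union bound over $c$ completes the proof.
\end{proof}

The third property is a version of the switching lemma for matchings~\cite{PBI93,KPW95}. We include its proof, which follows Razborov's encoding method (see~\cite{Bea94}).

\begin{lem}\label{lem:switch}
Let $\mathcal T$ be a set of matchings with at most $w$ edges each. With probability at least $1-2^{1-4K}$, the restriction $\rho$ has the following property. If some small $\alpha\supseteq\rho$ is compatible with no member of $\mathcal T$, then the same holds for some $\alpha'\supseteq\rho$ of size at most $4K$.
\end{lem}

\begin{proof}
Order $\mathcal T$ arbitrarily. A \emph{run} from $\rho$ starts with $\rho_0=\rho$ and proceeds in rounds. In round $k$, let $T_k$ be the first member of $\mathcal T$ that is compatible with $\rho_{k-1}$, and let $S_k=T_k\setminus\rho_{k-1}$. We require $S_k\ne\emptyset$. The run chooses a matching $\delta_k$ on pigeons and holes unmatched by $\rho_{k-1}$ such that $\delta_k$ covers all endpoints of $S_k$ and each edge of $\delta_k$ contains such an endpoint. It continues with $\rho_k=\rho_{k-1}\cup\delta_k$. The \emph{weight} of the run is $\sum_k|S_k|$. We call $\rho$ \emph{bad} if it has a run of weight at least $2K$.

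Suppose that $\rho$ is not bad and that $\alpha$ is as in the statement. We construct a run with $\rho_k\subseteq\alpha$, enlarging $\alpha$ as we go. In round $k$, the set $S_k$ is nonempty, because $T_k$ is not compatible with $\alpha$. We extend $\alpha$ to cover the endpoints of $S_k$, and we let $\delta_k$ consist of the edges of $\alpha$ at these endpoints. There is room for this since $2(2K+w)<L/2$. The weight stays below $2K$, so we reach some $\rho_k$ that is compatible with no member of $\mathcal T$. As $|\delta_j|\le2|S_j|$ for all $j$, its size is at most $4K$.

It remains to count the bad restrictions. For a bad $\rho$, take a run with $e$ rounds and weight $u$, where $2K\le u<2K+w$. The endpoints of $S_k$ are unmatched by $\rho_{k-1}$ and matched by $\rho_k$. Hence,
\[
\mu_k=\rho_{k-1}\cup S_k\cup\dots\cup S_e
\]
is a matching, and $T_k$ is the first member of $\mathcal T$ compatible with it. Moreover, every endpoint of $\delta_k$ is either an endpoint of $S_k$ or unmatched by $\mu_1$. At most $L+1$ pigeons and at most $L+1$ holes are of this kind.

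We encode $\rho$ by $\mu_1$ and, for each edge of each $S_k$, the following data: its position in $T_k$, whether it is the last edge of $S_k$, and the $\delta_k$-partners of its two endpoints. This gives at most $2w(L+1)^2$ possibilities per edge. From $\mu_k$ and these data we recover $T_k$, $S_k$, $\delta_k$, and thus $\mu_{k+1}$. In the end we know all $S_k$, and so we know $\rho$.

The matching $\mu_1$ has $N-L+u$ edges. The number of such matchings is at most $((L+1)^2/(N-L))^u$ times the number of restrictions. Since $wL^4=O(N^{29/30})$, the probability that $\rho$ is bad is at most
\[
\sum_{u\ge2K}\left(\frac{2w(L+1)^4}{N-L}\right)^{u}\le\sum_{u\ge2K}4^{-u}\le2^{1-4K}.\qedhere
\]
\end{proof}

\section{The Rigidity of Witnesses}\label{sec:rigid}

In this section, $\rho$ is a generic restriction and all matchings extend $\rho$. We say that a state \emph{forces $D$ under $\sigma$} if $\sigma$ satisfies $D$ or the state forces $D|\sigma$. We first show that forcing the defining clauses turns them into polynomial identities.

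\begin{lem}\label{lem:extend}
Let $\alpha$ be small, let $Q$ be a set of at most $L/64$ unmatched pigeons, and let $\Delta$ be a nonzero multilinear polynomial of degree at most $4$ in their bits. Then $\alpha$ can be extended to $Q$ so that $\Delta$ evaluates to $1$.
\end{lem}

\begin{proof}
We match the pigeons of $Q$ one at a time and keep $\Delta$ nonzero. For the next pigeon $i$, view $\Delta$ as a polynomial in the remaining bits whose coefficients are polynomials in $h_i$. Some coefficient is nonzero. It has the value $1$ on more than $L/32$ holes unmatched by $\rho$, and one of these is still available.
\end{proof}

\begin{lem}\label{lem:identity}
Let $\alpha$ be small and let $\val{\sigma(g)}=0$. If $(\alpha,\beta)$ forces all defining clauses of $v_{ijab}$ under $\sigma$, then
\[
\val{\sigma(v_{ijab})}=f_{ijab}\bigl(\val{\sigma(h_i)},\val{\sigma(h_j)}\bigr).
\]
\end{lem}

\begin{proof}
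Otherwise, the sum of the two sides is a nonzero polynomial of degree at most $4$. The images of $v_{ijab}$, $h_i$, and $h_j$ touch at most $4\ell+2$ pigeons. By Lemma~\ref{lem:extend}, we can match all of them so that the two sides differ. Then $\sigma(h_i)$ and $\sigma(h_j)$ evaluate to holes $c$ and $c'$, and the image of the defining clause for $c$ and $c'$ is falsified, a contradiction.
\end{proof}

For a state and a substitution $\sigma$, let $\varphi_i=(\varphi_{i,1},\dots,\varphi_{i,\ell})=\val{\sigma(h_i)}$. Let $\supp(i)$ be the set of pigeons whose bits occur in $\varphi_i$. It has at most $2\ell$ elements. We call a pair $\{i,j\}$ \emph{tight} if $f_{ijab}(\varphi_i,\varphi_j)$ is a constant or the value of a literal for all $a$ and $b$. This is symmetric in $i$ and $j$, because $f_{ijab}(x,x')=f_{jiba}(x',x)$.

\begin{lem}\label{lem:tight}
Let $\{i,j\}$ be tight.
\begin{itemize}
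\item[(i)] If $\supp(i)$ and $\supp(j)$ are nonempty and disjoint, then $i$ is unmatched and $\varphi_i=h_i$.
\item[(ii)] If $i$ is unmatched, $\varphi_i=h_i$, and $\varphi_j$ is constant, then $j$ is matched and $\varphi_j=\alpha(j)$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), choose any $a$ and $b$ such that $\varphi_{i,a}$ and $\varphi_{j,b}$ are nonconstant, and consider
\[
\Psi=\varphi_{i,a}\varphi_{j,b}+q_{ijab}(\varphi_i)+q_{jiba}(\varphi_j).
\]
Call a monomial \emph{mixed} if it contains bits from both supports. The mixed monomials of $\Psi$ are exactly the products of a nonconstant monomial of $\varphi_{i,a}$ with one of $\varphi_{j,b}$, and these products are distinct. Hence, $\Psi$ has the form (V3) for some index $(i',j',a',b')$ with $i'\in\supp(i)$ and $j'\in\supp(j)$. Its only mixed monomial is $p_{i',a'}p_{j',b'}$. It follows that $\varphi_{i,a}$ equals $p_{i',a'}$ up to a constant. Comparing the monomials over $\supp(i)$ gives, for some $\varepsilon,\varepsilon'\in\F$,
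\begin{equation}\label{eq:compare}
q_{ijab}(\varphi_i)+\varepsilon\,p_{i',a'}=q_{i'j'a'b'}(h_{i'})+\varepsilon'.
\end{equation}

Since $a$ was arbitrary, every coordinate of $\varphi_i$ is a constant or a single bit plus a constant. By (G1), all $\ell$ bits of $i'$ occur in quadratic monomials on the right-hand side of~\eqref{eq:compare}. They must therefore all occur in $\varphi_i$. Thus, there are a permutation $\pi$ of $[\ell]$ and constants $s_c$ such that $\varphi_{i,c}=p_{i',\pi(c)}+s_c$ for all $c$.

The quadratic part of~\eqref{eq:compare} now says that $\pi$ is an isomorphism from $G_{ijab}$ to $G_{i'j'a'b'}$. By (G2), the two indices coincide, so $i'=i$ and $\pi(a)=a'=a$. All coordinates of $\varphi_i$ are nonconstant, so this applies to every $a$, and $\pi$ is the identity. Finally, let $a^*$ be the vertex from (G1). The coefficient of the linear monomial $p_{i,a^*}$ is $s_a$ on the left-hand side of~\eqref{eq:compare} and $0$ on the right-hand side. Hence, $s_a=0$ for every $a$.

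For (ii), fix $a$ and $b$. Up to a constant, $f_{ijab}(\varphi_i,\varphi_j)$ equals $\varphi_{j,b}\,p_{i,a}+q_{ijab}(h_i)$. This polynomial has degree $2$ and involves only pigeon $i$, so it has the form (V2). By (G2), its quadratic part determines the index. Hence, $j$ is matched and $\varphi_{j,b}=\alpha(j)_b$.
\end{proof}

We call the bits and the check variables that are not loose the \emph{protected} variables.

\begin{thm}\label{thm:rigid}
Let $(\alpha,\beta)$ be a state with $\alpha$ small and with at most $K$ loose check variables. Suppose that $\val{\sigma(g)}=0$ and that the state forces, under $\sigma$, all defining clauses of protected check variables. Then $\alpha$ can be extended by $O(\ell^2K)$ edges so that
\begin{itemize}
\item[(i)] $\val{\sigma(z)}$ is constant for all protected $z$, or
\item[(ii)] $\val{\sigma(z)}=\val z$ for all protected $z$.
\end{itemize}
\end{thm}

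\begin{proof}
The identity of Lemma~\ref{lem:identity} holds for all protected check variables, and it is preserved when $\alpha$ is extended. It therefore suffices to establish (i) or (ii) for the bits. For the same reason, all but at most $K$ pairs of pigeons are tight, and they remain so.

Let $M=2\ell+K+2$. Take a maximal family of pigeons with nonempty, pairwise disjoint supports. If the family is nonempty and has fewer than $M$ members, we match all pigeons in their supports arbitrarily and repeat. By maximality, each such round shrinks every nonempty support. There are thus at most $2\ell$ rounds, which add at most $4\ell^2M$ edges in total.

\case{1} The final family is empty. Then all $\varphi_i$ are constant, and (i) holds.

\case{2} The final family $I$ has at least $M$ members. Every $i\in I$ forms a tight pair with another member of $I$. By Lemma~\ref{lem:tight}(i), it is unmatched and $\varphi_i=h_i$. Now let $j\notin I$. At most $2\ell$ members of $I$ lie in $\supp(j)$, and at most $K$ fail to form a tight pair with $j$. Hence, there is some $i\in I\setminus\supp(j)$ such that $\{i,j\}$ is tight. If $\supp(j)\ne\emptyset$, we apply Lemma~\ref{lem:tight}(i) with the roles of $i$ and $j$ exchanged. Otherwise, we apply Lemma~\ref{lem:tight}(ii). In both cases $\varphi_j=\val{h_j}$, so (ii) holds.
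\end{proof}

\section{The Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:main}. Suppose that $\Gamma_0,\dots,\Gamma_s$ is a $K$-anchored $\cP$-refutation of $H=H_\cP$ with $s\le2^K$. Let $U_t$ consist of the new variables and of the check variables that occur in a clause lost at time $t$. It contains at most $K$ variables of each kind. We show that every $\Gamma_t$ is forced by a state whose set of loose variables is $U_t$.

We first collect the relevant clauses. Using (U1) and (U2), fix a resolution derivation for each of the following implications:
\begin{itemize}
\item[(a)] $\Gamma_t\vdash_1 D$, if $D$ is added to $\Gamma_t$ by unit propagation, or if $D\in H$ is not lost at time $t$;
\item[(b)] $\Gamma_t\vdash_1 C\cup D|\sigma$, if $C$ is added to $\Gamma_t$ with witness $\sigma$ and $D\in\Gamma_t$;
\item[(c)] $\Gamma_t|\sigma\vdash_1 D|\sigma$, if $\sigma$ is this witness and $D\in H$ is not lost at time $t$.
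\end{itemize}
Here we omit the cases in which $\sigma$ satisfies $D$ or the conclusion contains a complementary pair. Let $\cC$ consist of the clauses of all $\Gamma_t$ and the resolvents in these derivations. Then $|\cC|\le(s+1)^2N^{O(1)}\le2^{3K}$.

\begin{lem}\label{lem:rho}
There is a generic restriction $\rho$ such that the following holds for every $t$ and every assignment $\beta$ to $U_t$.
\begin{itemize}
\item[(R1)] If $(\alpha,\beta)$ with $\alpha\supseteq\rho$ falsifies $C\in\cC$, then $C$ touches at most $w$ pigeons.
\item[(R2)] If $(\alpha,\beta)$ forces $\Gamma_t$ for some small $\alpha\supseteq\rho$, then $(\alpha',\beta)$ forces $\Gamma_t$ for some $\alpha'\supseteq\rho$ of size at most $4K$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:wide}, (R1) fails with probability at most
\[
(s+1)\,2^{3K}N(4/5)^{20K}=o(1).
\]
For given $t$ and $\beta$, consider the clauses $C\in\Gamma_t$ that touch at most $w$ pigeons. Let $\mathcal T$ contain, for each such $C$, all matchings of exactly the pigeons touched by $C$ that falsify $C$ together with $\beta$. If (R1) holds, then a state $(\alpha,\beta)$ with $\alpha\supseteq\rho$ forces $\Gamma_t$ if and only if $\alpha$ is compatible with no member of $\mathcal T$. The probability that the conclusion of Lemma~\ref{lem:switch} fails for some $t$ and $\beta$ is at most $(s+1)\,2^{2K}\,2^{1-4K}=o(1)$. Together with Lemma~\ref{lem:generic}, this proves the claim.
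\end{proof}

We fix this restriction $\rho$. From now on, all matchings extend it.

\begin{lem}\label{lem:closure}
Let $\alpha$ be small and let $\beta$ be an assignment to some $U_t$. If $(\alpha,\beta)$ forces the left-hand side of one of the implications \textup{(a)--(c)}, then it forces the right-hand side.
\end{lem}

\begin{proof}
A state that forces a clause also forces its superclauses. It thus suffices to show that a resolvent $E\in\cC$ of two forced clauses is forced. Suppose that an extension of $\alpha$ falsifies $E$. By (R1), so does an extension by at most $w$ edges. With at most two more edges, we make the value of the pivot constant. The resulting state falsifies one of the premises, a contradiction.
\end{proof}

The next lemma handles the redundancy steps.

\begin{lem}\label{lem:step}
Let $\Gamma_{t+1}=\Gamma_t\cup\{C\}$, where $C$ is $\cP$ in $\Gamma_t$ with witness $\sigma$. Suppose that $(\alpha,\beta)$ forces $\Gamma_t$, where $\alpha$ has size at most $4K$ and $\beta$ has domain $U_t$. Then $\Gamma_{t+1}$ is forced by a state with loose variables $U_t$ and a matching of size $O(K^2)$.
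\end{lem}

\begin{proof}
If $(\alpha,\beta)$ forces $C$, there is nothing to show. Otherwise, by (R1), we can extend $\alpha$ by at most $w$ edges so that $C$ is falsified. With at most $4K+2$ further edges, we make $\val{\sigma(z)}$ constant for all $z\in U_t\cup\{g\}$. The extended matching, which we still call $\alpha$, has size $O(K^2)$ and is therefore small.

We claim that the state forces every $D\in\Gamma_t$ under $\sigma$. Suppose that $\sigma$ does not satisfy $D$. If $C\cup D|\sigma$ contains a complementary pair, then a literal of $D|\sigma$ has the value $1$. If not, then $C\cup D|\sigma$ is forced by Lemma~\ref{lem:closure} and~(b), and hence $D|\sigma$ is forced because $C$ is falsified. This proves the claim. By Lemma~\ref{lem:closure} and~(c), the state also forces under $\sigma$ every clause of $H$ that is not lost. This includes all clauses of $H$ that contain a protected check variable.

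Next, we observe that
\begin{equation}\label{eq:nonconst}
\text{no extension of $\alpha$ makes $\val{\sigma(z)}$ constant for all protected $z$.}
\end{equation}
Otherwise, the values $\val{\sigma(z)}$ of all variables would form a total truth assignment. This assignment would satisfy $\Gamma_t$, since every clause of $\Gamma_t$ is forced under $\sigma$. But $\Gamma_t$ is unsatisfiable.

We now show that $\val{\sigma(g)}=0$ if $H$ contains $g$. Assume that $\val{\sigma(g)}=1$. Note that for every pigeon $i$ and every position $a$, some variable $v_{ijab}$ is protected, because $N>K$.

\case{1} $\cP=\SPR$. Take a protected variable $v=v_{ijab}$ with $i$ unmatched. Its value is not constant, whereas all variables of $C$ have constant values. Hence, $v$ is not in the domain $\var(C)$ of $\sigma$, and $(\neg g\lor\neg v)|\sigma$ is the unit clause $\neg v$. By Lemma~\ref{lem:extend}, some extension of $\alpha$ falsifies it, a contradiction.

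\case{2} $\cP=\PR$. For every protected $v=v_{ijab}$, the two clauses of $H$ that contain $\neg g$ and $v$ or $\neg v$ are forced under $\sigma$. By Lemma~\ref{lem:extend}, this implies $\val{\sigma(v)}=\val{\sigma(p_{i,a})}$. Since $\sigma$ is an assignment, $\val{\sigma(p_{i,a})}$ is constant unless it equals $p_{i,a}$ with $i$ unmatched. In the latter case, $\val{\sigma(v)}$ is constant or has degree $2$, so the two values differ. Both are therefore constant. Thus $\val{\sigma(z)}$ is constant for all protected $z$, which contradicts~\eqref{eq:nonconst}.

\medskip
We can now apply Theorem~\ref{thm:rigid}. By~\eqref{eq:nonconst}, it yields an extension $\alpha'$ of size $O(K^2)$ under which $\val{\sigma(z)}=\val z$ for all protected $z$. Define $\beta'(z)=\val{\sigma(z)}$ for $z\in U_t$. Then the value of each variable $z$ in $(\alpha',\beta')$ equals the value of $\sigma(z)$ in $(\alpha',\beta)$, and this remains true for all extensions of $\alpha'$. The state $(\alpha',\beta)$ forces all clauses of $\Gamma_t$ under $\sigma$, and $\sigma$ satisfies $C$. Hence, $(\alpha',\beta')$ forces $\Gamma_{t+1}$.
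\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $t$ that $\Gamma_t$ is forced by a state with loose variables $U_t$ and a matching of size at most $4K$. For $t=s$ this is a contradiction, because no state forces $\bot$.

For $t=0$, only the new variables are loose, and we take $\rho$ with an arbitrary $\beta$. No matching falsifies a clause of $\BPHP$ or a defining clause, and the remaining clauses of $H$ contain $\neg g$.

Assume that the statement holds for $t$. Then $\Gamma_{t+1}$ is forced by a state $(\alpha,\beta)$ with loose variables $U_t$ and with $\alpha$ of size $O(K^2)$. This is trivial for a deletion step. It follows from Lemma~\ref{lem:closure} for a unit-propagation step, and from Lemma~\ref{lem:step} for a redundancy step.

It remains to pass from $U_t$ to $U_{t+1}$. If $v_{ijab}\in U_t\setminus U_{t+1}$, then its defining clauses are not lost at time $t+1$, so they are forced by Lemma~\ref{lem:closure}. Lemma~\ref{lem:identity}, applied to the identity substitution, gives $\beta(v_{ijab})=f_{ijab}(\val{h_i},\val{h_j})$. We can thus remove this variable from the domain of $\beta$ without changing its value. For the variables in $U_{t+1}\setminus U_t$, we extend $\alpha$ by at most $2K$ edges so that their values become constant, and we add these values to $\beta$. The resulting state has loose variables $U_{t+1}$ and forces $\Gamma_{t+1}$, and its matching is small. By (R2), the matching can be replaced by one of size at most $4K$.
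\end{proof}

\section{Comparison of the Proof Systems}\label{sec:comp}

We write $\cP_1<\cP_2$ if $\cP_2$ simulates $\cP_1$ and there are formulas of size $S$ that have polynomial-size refutations in $\cP_2$ but need $2^{S^{\Omega(1)}}$ steps in $\cP_1$.

\begin{thm}\label{thm:hierarchy}
$\SPR^-<\PR^-<\SR^-<\DRAT^-$.
\end{thm}

\begin{proof}
The first two simulations hold by definition, and the third follows from Theorem~\ref{thm:known}. Since refutations without deletion and new variables are $0$-anchored, the separations follow from Proposition~\ref{prop:upper} and Theorem~\ref{thm:main}.
\end{proof}

Let $\BC^-$ denote the system based on blocked clauses. Together with the results of~\cite{BT21,YH23,Chi26}, we obtain
\[
\text{resolution}<\BC^-<\RAT^-<\SPR^-<\PR^-<\SR^-<\DRAT^-\equiv\mathsf{DSR}^-.
\]
This determines all relationships in the diagram of Buss and Thapen~\cite[Figure~1]{BT21}, except for the one between $\DRAT^-$ and $\ER$. Theorem~\ref{thm:main} has three further consequences.

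First, Heule and Biere~\cite{HB18} translate $\PR$ proofs into $\DRAT$ proofs with a single new variable. As $\RAT$ clauses are $\SPR$, every polynomial translation of this kind must, on the formulas $H_{\SPR}$, either use more than $K$ new variables or give up more than $K$ input clauses at once.

Second, $\ER$ simulates $\SPR^-$, and blocked clauses with new variables simulate $\ER$ without deletion~\cite{Kul99,BT21}. So $H_{\SR}$ has short refutations that delete nothing and use $N^{O(1)}$ new variables, while $N^{1/12}$ new variables do not suffice. If the input clauses are kept, the number of new variables that a short $\SR$ proof needs can thus be polynomially large.

Third, every clause in $\mathit{Def}$ is blocked by its check literal in $H_{\SR}$. Eliminating these blocked clauses leaves $\BPHP$, which is easy for $\SPR^-$. Blocked-clause elimination can therefore shorten proofs exponentially, even for a solver that reasons with arbitrary substitutions and polynomially many new variables.

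\section{Conclusion}

We showed that each generalization from $\SPR$ to $\PR$ to $\SR$ gives exponentially shorter proofs without new variables, and that the deletion of input clauses gives a further exponential gain. The lower bounds tolerate arbitrary deletion of derived clauses, polynomially many reusable new variables, and the loss of polynomially many input clauses. They rest on a rigidity theorem: suitable definitions leave a witness no way to move the input variables, so all that it can do is update a short memory. We also saw that a memory of logarithmic length is already enough for DNF resolution, and that $\DRAT^-$ can provide it.

Whether $\DRAT^-$ simulates $\ER$ remains open. Our formulas cannot separate these systems, since their definitions can simply be deleted. A lower bound for $\DRAT^-$ would have to handle proofs that re-encode almost all of their input. Other directions for future work are to improve the exponent $1/25$, which we did not optimize, and to extend the rigidity argument to pseudo-Boolean redundancy rules.

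\begin{thebibliography}{99}

\bibitem{Bea94} P.~Beame. A switching lemma primer. Technical report, University of Washington, 1994.

\bibitem{BT21} S.~Buss and N.~Thapen. DRAT and propagation redundancy proofs without new variables. \emph{Logical Methods in Computer Science}, 17(2):12:1--12:31, 2021.

\bibitem{Chi26} S.~Chi. Polynomial equivalence of DRAT and deletion substitution redundancy without new variables. arXiv:2612.13640, 2026.

\bibitem{HB18} M.~J.~H. Heule and A.~Biere. What a difference a variable makes. In \emph{Proc.\ TACAS}, 2018.

\bibitem{HKB20} M.~J.~H. Heule, B.~Kiesl, and A.~Biere. Strong extension-free proof systems. \emph{Journal of Automated Reasoning}, 64(3):533--554, 2020.

\bibitem{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{JHB12} M.~J\"arvisalo, M.~J.~H. Heule, and A.~Biere. Inprocessing rules. In \emph{Proc.\ IJCAR}, 2012.

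\bibitem{KRH18} B.~Kiesl, A.~Rebola-Pardo, and M.~J.~H. Heule. Extended resolution simulates DRAT. In \emph{Proc.\ IJCAR}, 2018.

\bibitem{KSTB18} B.~Kiesl, M.~Seidl, H.~Tompits, and A.~Biere. Local redundancy in SAT: Generalizations of blocked clauses. \emph{Logical Methods in Computer Science}, 14(4:3), 2018.

\bibitem{Kra01} J.~Kraj\'{\i}\v{c}ek. On the weak pigeonhole principle. \emph{Fundamenta Mathematicae}, 170:123--140, 2001.

\bibitem{KPW95} J.~Kraj\'{\i}\v{c}ek, P.~Pudl\'ak, and A.~Woods. An exponential lower bound to the size of bounded depth Frege proofs of the pigeonhole principle. \emph{Random Structures and Algorithms}, 7(1):15--39, 1995.

\bibitem{Kul99} O.~Kullmann. On a generalization of extended resolution. \emph{Discrete Applied Mathematics}, 96--97:149--176, 1999.

\bibitem{PBI93} T.~Pitassi, P.~Beame, and R.~Impagliazzo. Exponential lower bounds for the pigeonhole principle. \emph{Computational Complexity}, 3:97--140, 1993.

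\bibitem{Pud00} P.~Pudl\'ak. Proofs as games. \emph{American Mathematical Monthly}, 107(6):541--550, 2000.

\bibitem{SBI04} N.~Segerlind, S.~Buss, and R.~Impagliazzo. A switching lemma for small restrictions and lower bounds for $k$-DNF resolution. \emph{SIAM Journal on Computing}, 33(5):1171--1200, 2004.

\bibitem{Yol24} E.~Yolcu. Lower bounds for set-blocked clauses proofs. In \emph{Proc.\ STACS}, 2024. arXiv:2401.11266.

\bibitem{YH23} E.~Yolcu and M.~J.~H. Heule. Exponential separations using guarded extension variables. In \emph{Proc.\ ITCS}, 2023. arXiv:2211.12456.

\end{thebibliography}

\end{document}
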